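\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PV}{\mathrm{PV}\!}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of wave breaking]
{A short proof of wave breaking\\ in a shallow water model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hur and Tao on wave breaking in a shallow water system with the full dispersion of water waves. One localized energy estimate, for the third derivative of the flow map, replaces their estimates for derivatives of all orders. Bounds on derivatives of the initial data up to order three replace their Gevrey hypothesis.
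\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Whitham~\cite{Whitham} asked for a simple model of water waves which disperses and is still capable of {\em wave breaking}, where a bounded solution develops an infinite slope in finite time. The nonlinear shallow water equations break but do not disperse, and the Korteweg--de Vries equation disperses so strongly that it never breaks. His proposal was to keep the shallow water nonlinearity and to use the exact phase speed $\sqrt{\tanh(\xi)/\xi}$. After a normalization, this gives
\begin{equation}\label{E:whitham}
\partial_tu+\mathcal{M}^{1/2}\partial_xu+u\partial_xu=0,
\qquad\text{where}\quad
\widehat{\mathcal{M}f}(\xi)=\frac{\tanh(\xi)}{\xi}\widehat{f}(\xi).
\end{equation}

For equations of this kind with a bounded kernel, Seliger~\cite{Seliger} gave a formal argument for breaking by following the extreme slopes, and Constantin and Escher~\cite{CE98} made it rigorous. The kernel in \eqref{E:whitham} is unbounded. Building on \cite{NS94} and \cite{HT14}, Hur~\cite{Hur17} proved breaking for \eqref{E:whitham} by estimating derivatives of all orders along the characteristics. Saut and Wang~\cite{SW22} later replaced this infinite hierarchy by an energy estimate for $\|\partial_x^3u\|_{L^2}$ and interpolation. Botelho, Nguyen and Roy~\cite{BNR26} recently obtained a short argument of the same type for a class of scalar equations. For self-similar descriptions of the singularity in scalar equations, see Oh and Pasqualotto~\cite{OP24}.

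To allow waves to travel in both directions, Hur and Tao~\cite{HT16} introduced the system
\begin{equation}\label{E:main}
\begin{aligned}
&\partial_t\eta+\partial_xu+u\partial_x\eta=0,\\
&\partial_tu+\K\eta+u\partial_xu=0,
\end{aligned}
\end{equation}
for the surface displacement $\eta(x,t)$ and the velocity $u(x,t)$, $x\in\R$. Here $\K=\mathcal{M}\partial_x$ has the symbol $i\tanh(\xi)$, so that
\begin{equation}\label{def:K}
\K f(x)=-\PV\int_{\R}\frac{f(x-z)}{2\sinh(\frac\pi2z)}~dz
\quad\text{and}\quad \|\K f\|_{L^2}\leq\|f\|_{L^2}.
\end{equation}
They showed that $u$ breaks if the data satisfy Gevrey bounds and the initial velocity is steep enough. We know of no other proof of their theorem. We shall prove the following stronger statement.

\begin{theorem}[Wave breaking in \eqref{E:main}]\label{thm:main}
There is an absolute constant $M_*>1$ with the following property. Let $\eta_0,u_0\in H^\infty(\R)$ satisfy $M:=-\inf_{x\in\R}u_0'(x)\geq M_*$ and
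\begin{equation}\label{A:data}
\|u_0'''\|_{L^\infty}\leq M^4,\qquad \|\eta_0^{(n)}\|_{L^\infty}\leq M^n\quad\text{for $n=1,2,3$}.
\end{equation}
Then the solution of \eqref{E:main} with the initial data $(\eta_0,u_0)$ has a finite maximal time of existence $T$, the velocity $u$ is bounded on $\R\times[0,T)$, and
\begin{equation}\label{E:rate}
\frac{1}{1+\delta}\,\frac{1}{T-t}\leq-\inf_{x\in\R}\partial_xu(x,t)\leq\frac{1}{1-\delta}\,\frac{1}{T-t}
\end{equation}
for all $t\in[0,T)$, where $\delta=M^{-1/5}$.
\end{theorem}

\begin{corollary}[{Hur and Tao \cite[Theorem~1.1]{HT16}}]\label{cor:HT}
Let $\epsilon>0$ be sufficiently small, $b\geq1$ and $\frac12(1+\epsilon)<\alpha<\frac23(1-14\epsilon)$. Let $\eta_0,u_0\in H^\infty(\R)$ and $M=-\inf_{x\in\R}u_0'(x)$ satisfy
\begin{gather}
\|u_0^{(n)}\|_{L^\infty}<n^{(n-1)/\alpha+1}b^{n-1}\ \ (n\geq2),\qquad
\|\eta_0^{(n)}\|_{L^\infty}<\frac1\epsilon n^{n/\alpha}b^{n-1}\ \ (n\geq1),\label{A:gevrey}\\
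\epsilon^5(1-\epsilon)^4M^{3/4}>\frac{80}{\pi}(1+(2e)^{1/\alpha}b),\label{A:steep}\\
\|\eta_0\|_{L^\infty}<\frac1{2\epsilon},\quad \epsilon^2M^2>1+\|\eta_0\|_{H^2},\quad
\epsilon\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^2M^{1/4}>\frac{4e}{2^{1/\alpha-1}-1}.\label{A:unused}
\end{gather}
Then $u$ remains bounded while $\inf_{x\in\R}\partial_xu(x,t)\to-\infty$ as $t\to T-$, where
\begin{equation}\label{E:T}
\frac{1}{(1+\epsilon)M}<T<\frac{1}{(1-\epsilon)^2M}.
\end{equation}
\end{corollary}

The threshold for $\epsilon$ is independent of $b$ and $\alpha$. We use \eqref{A:gevrey} only for $n\leq3$, and we do not use \eqref{A:unused}.

As in \cite{HT16}, the task is to show that $\K\partial_x\eta$ is small compared with $m^2$, where $m(t)=-\inf_x\partial_xu(x,t)$. There this is done by a simultaneous bootstrap for all derivatives of $\eta$ and $u$, with a further bootstrap for $\partial_x^2u$ inside it. We estimate no derivative of $u$ in $x$ beyond the first. Instead we work with the flow map $X(t;a)$ of $u$. The first equation of \eqref{E:main} integrates to $\eta=\eta_0-\log\partial_aX$, and the second becomes $\partial_t^2X=-\K\eta$, in which the Burgers nonlinearity is absent. Three derivatives in $a$ turn this into a nonlocal wave equation for $\partial_a^3X$. We measure its energy on intervals of length $r=m^{-\sigma}$. If $\sigma>5/3$, every weight in the energy decays at a rate comparable to $m$. If $\sigma<2$, all other terms are negligible against this decay, since their rate is $r^{-1/2}\log(1/r)$. We take $\sigma=7/4$.

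\subsection*{Remarks on earlier arguments}
The idea that one energy estimate at the third derivative should suffice is due to Saut and Wang~\cite{SW22}. The arguments in \cite{SW22, BNR26} do not apply to \eqref{E:main} as they stand. They rely on the dispersive term dropping out of the $L^2$ estimates, whereas the energy of \eqref{E:main} pairs norms of $\eta$ and $u$ which differ by half a derivative. They also require $M$ to be large in terms of $\|u_0'''\|_{L^2}$ and $\|u_0'\|_{L^\infty}$, and \eqref{A:gevrey}-\eqref{A:unused} bound neither. This is why our energy is local and uses only the lower bound of $\partial_xu$.

The third derivative of the flow map already appears in \cite{HT16}, along a single characteristic. So does the splitting of the kernel at a distance which is a power of $m$. Energy estimates for a second order equation in Lagrangian variables are classical for water waves (see \cite{Yosihara}, for instance), and we borrow uniformly local norms from Kato~\cite{Kato75}. The identity \eqref{E:ground} is the ground state substitution for a nonlocal operator, as in \cite{FLS08}. Apart from textbook facts, the only result which we quote is the Kato--Ponce inequality, and only for the local theory.

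\section{Local well-posedness}\label{sec:existence}

We record the standard local theory, together with the continuation criterion that we need. From now on the subscripts $x$, $a$ and $t$ denote partial derivatives.

\begin{theorem}[Local well-posedness]\label{T:exist}
For $\eta_0,u_0\in H^\infty(\R)$, the system \eqref{E:main} has a unique maximal solution in $C^\infty([0,T);H^\infty(\R)\times H^\infty(\R))$, where $0<T\leq\infty$. If $T<\infty$, then $\|\eta_x\|_{L^\infty}+\|u_x\|_{L^\infty}$ is unbounded on $[0,T)$.
\end{theorem}

\begin{proof}
Let $J=(1-\partial_x^2)^{1/2}$ and $N_s^2=\|J^s\eta\|_{L^2}^2+\|J^{s+1/2}u\|_{L^2}^2$ for $s\geq2$. The linear terms of \eqref{E:main} contribute $\int (J^su)(\partial_x-J\K)J^s\eta~dx$ to $\frac12\frac{d}{dt}N_s^2$, and $\partial_x-J\K$ has a bounded symbol. For the transport terms, we integrate by parts and use the Kato--Ponce inequality \cite{KP88},
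\[
\|J^s(fg)-fJ^sg\|_{L^2}\leq C_s(\|f_x\|_{L^\infty}\|J^{s-1}g\|_{L^2}+\|J^sf\|_{L^2}\|g\|_{L^\infty}),\qquad s>0.
\]
The result is
\begin{equation}\label{I:tame}
\frac{dN_s}{dt}\leq C_s(1+\|\eta_x\|_{L^\infty}+\|u_x\|_{L^\infty})N_s.
\end{equation}
The same bound holds when the system and the data are projected onto a bounded interval of frequencies. By compactness, an $H^\infty$ solution therefore exists for a time which depends only on an upper bound for $N_2(0)$. Uniqueness follows from the corresponding estimate in $L^2\times H^{1/2}$ for the difference of two solutions, because $[J^{1/2},u]\partial_x$ maps $H^{1/2}$ to $L^2$ when $u\in H^\infty$. The last assertion follows from \eqref{I:tame} and Gronwall's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $(\eta,u)$ be the maximal solution, on $[0,T)$, for data as in Theorem~\ref{thm:main}. We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, independent of $M_*$. We shall enlarge $M_*$ finitely many times.

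For $a\in\R$, let $X(t;a)$ solve $X_t=u(X,t)$ and $X(0;a)=a$. Then $X_a=\exp\int_0^tu_x(X,\tau)\,d\tau$, so $X(t;\cdot)$ is a diffeomorphism of $\R$, and $X-a\in C^\infty([0,T);H^\infty)$. Through $x=X(t;a)$ we regard any function of $(a,t)$ as a function of $(x,t)$, and conversely. A dot denotes the derivative in $t$ with $a$ fixed. Let
\[
\rho=1/X_a,\qquad p=\rho^2X_{aa},\qquad V=X_{aaa},\qquad \theta=\rho^3V.
\]
The functions $\rho-1$, $p$, $V$, $\theta$ belong to $H^\infty$ and are smooth in $t$. Since $\partial_x=\rho\partial_a$,
\begin{equation}\label{E:rho}
\dot\rho=-u_x\rho,\qquad \rho_x=-p\rho,\qquad p_x+2p^2=\theta.
\end{equation}
The system \eqref{E:main} reads $\dot\eta=-u_x$ and $\dot u=-\K\eta$, whence
\begin{equation}\label{E:lagrange}
\eta=\eta_0(a)+\log\rho\quad\text{and}\quad \ddot X=-\K\eta.
\end{equation}

For $0<r\leq1/2$, let $\ell=\log(1/r)$ and
\[
\|f\|_r=\sup_{|I|=r}\Big(\frac1r\int_If^2~dx\Big)^{1/2},
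\]
where $I$ ranges over intervals. We approximate $-\K\partial_x$ by an operator of range $r$:
\[
\LL_rf(x)=\PV\int k_r(x-y)(f(x)-f(y))~dy,\qquad k_r(z)=\frac{1}{\pi z^2}\Big(1-\frac{z^2}{r^2}\Big)_+.
\]

\begin{lemma}\label{lem:K}
For $f\in H^\infty(\R)$,
\begin{gather}
\|f\|_r\leq\|f\|_{L^\infty}\leq\|f\|_r+r\|f_x\|_r,\label{I:sobolev}\\
\|\K f\|_r\lesssim\ell\|f\|_r,\label{I:K}\\
\|\K f_x+\LL_rf\|_r\lesssim r^{-1}\|f\|_r.\label{I:L}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:riccati}
If $f\in H^\infty(\R)$ and $\|f_x+2f^2\|_r\leq r^{-2}$, then $\|f\|_{L^\infty}\leq2r^{-1}$.
\end{lemma}

Both lemmas are elementary, and they are proved in Appendix~\ref{sec:appendix}.

\medskip

Let
\[
m(t)=-\inf_{x\in\R}u_x(x,t)\quad\text{and}\quad r(t)=m(t)^{-7/4},
\]
the latter for as long as $m>0$. We claim that
\begin{align}
Mr\|\rho\|_{L^\infty}&<1,\label{claim:rho}\\
r^2\|\theta\|_r&<1\label{claim:theta}
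\end{align}
for all $t\in[0,T)$. The left sides are continuous in $t$, and at $t=0$ they equal $M^{-3/4}$ and $0$. Since $\rho\to1$ as $|x|\to\infty$, the bound $Mr\|\rho\|_{L^\infty}\leq1$ implies $r\leq1/M$, that is, $m\geq M^{4/7}$. In particular, $m$ stays away from zero while the claim holds. It therefore suffices to assume that
\begin{equation}\label{I:boot}
Mr\|\rho\|_{L^\infty}\leq1\quad\text{and}\quad r^2\|\theta\|_r\leq1\qquad\text{on $[0,T_1]$}
\end{equation}
for some $T_1<T$, and to deduce \eqref{claim:rho} and \eqref{claim:theta} on $[0,T_1]$. We work on this interval until the claim is proved.

\begin{lemma}\label{lem:eta}
We have
\begin{gather}
\|p\|_{L^\infty}\lesssim r^{-1},\qquad \|p_x\|_r\lesssim r^{-2},\qquad
\rho(y)\lesssim\rho(x)\quad\text{if $|x-y|\leq r$},\label{I:p}\\
\|\eta_x\|_{L^\infty}\lesssim r^{-1},\qquad \|\eta_{xx}\|_r\lesssim r^{-2},\qquad
\|\eta_{xxx}+\theta_x\|_r\lesssim r^{-3},\label{I:eta}\\
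\|\K\eta_x\|_{L^\infty}\lesssim\ell r^{-1}.\label{I:force}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{I:p} follow from \eqref{E:rho}, \eqref{I:boot} and Lemma~\ref{lem:riccati}. Let $g_n=\rho^n\eta_0^{(n)}(a)$. Then $\partial_xg_n=g_{n+1}-npg_n$, and $|g_n|\leq(M\rho)^n\leq r^{-n}$ for $n=1,2,3$ by \eqref{A:data} and \eqref{I:boot}. Differentiating the first equation of \eqref{E:lagrange}, we find that
\begin{align*}
\eta_x&=g_1-p,\\
\eta_{xx}+\theta&=g_2-pg_1+2p^2,\\
\eta_{xxx}+\theta_x&=g_3-3pg_2+(p^2-p_x)g_1+4pp_x.
\end{align*}
This gives \eqref{I:eta}. Lastly, $\|\K\eta_x\|_{L^\infty}\lesssim\ell(\|\eta_x\|_r+r\|\eta_{xx}\|_r)$ by \eqref{I:sobolev} and \eqref{I:K}.
\end{proof}

\subsection*{Proof of \eqref{claim:rho}}
We follow the minimum slope as in \cite{CE98}. The function $m$ is Lipschitz on $[0,T_1]$, because $u_{xt}$ is bounded there. Suppose that it is differentiable at $t_0\in(0,T_1)$, and let $u_x(\cdot,t_0)$ attain its minimum at $x_0$. The nonnegative function $u_x+m$ vanishes at $(x_0,t_0)$, and hence so do its two partial derivatives. By \eqref{E:main}, therefore,
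\[
\dot m=-u_{xt}=m^2+\K\eta_x\qquad\text{at $(x_0,t_0)$}.
\]
By \eqref{I:force}, $\|\K\eta_x\|_{L^\infty}\leq Cm^{7/4}\log m\leq m^{9/5}$, since $m\geq M^{4/7}$ and $M_*$ is large. Consequently $m$ increases, so $m\geq M$, and
\begin{equation}\label{I:m}
|\dot m-m^2|\leq\|\K\eta_x\|_{L^\infty}\leq\delta m^2
\end{equation}
almost everywhere. We may assume that $\delta\leq1/35$, so that $\frac74(1-\delta)\geq\frac{17}{10}$. Then \eqref{I:m} and \eqref{E:rho} give
\begin{equation}\label{I:rates}
\dot r\leq-\tfrac{17}{10}mr\quad\text{and}\quad\dot\rho\leq m\rho.
\end{equation}
Thus $r\rho$ decreases along each characteristic, and $Mr\rho\leq M^{-3/4}<1$.

\subsection*{Proof of \eqref{claim:theta}}
We first derive the wave equation for $V$.

\begin{lemma}\label{lem:wave}
We have
\begin{equation}\label{E:wave}
\rho^3(x)\ddot V(x)+\PV\int k_r(x-y)\rho^3(y)(V(x)-V(y))~dy=F(x),
\end{equation}
where $\|F\|_r\lesssim\ell r^{-3}$.
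\end{lemma}

\begin{proof}
By the chain rule, $\rho^3\partial_a^3=\partial_x^3+3p\partial_x^2+\theta\partial_x$. Applied to the second equation of \eqref{E:lagrange}, this gives
\[
\rho^3\ddot V=-\K\eta_{xxx}-3p\K\eta_{xx}-\theta\K\eta_x.
\]
Since $\theta=\rho^3V$, moreover,
\begin{equation}\label{E:ground}
\PV\int k_r(x-y)\rho^3(y)(V(x)-V(y))~dy=\LL_r\theta-V\LL_r(\rho^3).
\end{equation}
The sum of these identities is \eqref{E:wave}, with
\[
F=-\K(\eta_{xxx}+\theta_x)-3p\K\eta_{xx}-\theta\K\eta_x+(\K\theta_x+\LL_r\theta)-V\LL_r(\rho^3).
\]
The first four terms obey the asserted bound by Lemmas~\ref{lem:K} and~\ref{lem:eta} and \eqref{I:boot}. For the last, note that $(\rho^3)_{xx}=(9p^2-3p_x)\rho^3$. For $0<z<r$, Taylor's formula, the Cauchy--Schwarz inequality and \eqref{I:p} yield
\[
|2\rho^3(x)-\rho^3(x+z)-\rho^3(x-z)|\leq z\int_{x-z}^{x+z}|(\rho^3)_{xx}|\lesssim(z/r)^{3/2}\rho^3(x).
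\]
Integrating against $k_r(z)\leq z^{-2}$ over $(0,r)$, we obtain $|\LL_r(\rho^3)|\lesssim r^{-1}\rho^3$. Hence $\|V\LL_r(\rho^3)\|_r\lesssim r^{-1}\|\theta\|_r\leq r^{-3}$.
\end{proof}

Fix $a_0\in\R$. Let
\[
\phi=e^{-|x-X(t;a_0)|/r}\quad\text{and}\quad d\nu=k_r(x-y)\rho^3(x)\rho^3(y)~dx\,dy,
\]
and define the local energy of \eqref{E:wave} by
\[
E(t)=\int\phi\rho^6(r^4\dot V^2+r^3V^2)~dx+\frac{r^4}{2}\iint\phi(x)(V(x)-V(y))^2~d\nu.
\]

To differentiate $E$, we substitute $x=X(t;a)$ and $y=X(t;a')$, so that $\rho(x)\,dx=da$ and $\rho(y)\,dy=da'$. The integrands are then Lipschitz in $t$, with Lipschitz constants which decay exponentially in $a$ and $a'$. So $E$ is Lipschitz, and we may differentiate under the integral signs for almost every $t$. The weights which multiply $\dot V^2$, $V^2$ and $\frac12(V(x)-V(y))^2$ are, respectively,
\[
\phi\,r^4\rho^5,\qquad \phi\,r^3\rho^5,\qquad \phi(x)\,r^4k_r(x-y)\rho^2(x)\rho^2(y).
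\]
Since $u_x\geq-m$, the distance $z$ between two characteristics satisfies $\dot z\geq-mz$. By \eqref{I:rates}, $z/r$ is nondecreasing. It follows that $\dot\phi\leq0$ and $\frac{d}{dt}k_r(z)\leq2mk_r(z)$. By \eqref{I:rates} again, the derivative of each weight is at most the weight itself times, respectively,
\[
(5-4\cdot\tfrac{17}{10})m,\qquad(5-3\cdot\tfrac{17}{10})m,\qquad(6-4\cdot\tfrac{17}{10})m.
\]
None of these exceeds $-m/10$. Therefore
\begin{align*}
\dot E\leq-\frac{m}{10}E&+2r^3\int\phi\rho^6V\dot V~dx+2r^4\int\phi\rho^6\dot V\ddot V~dx\\
&+r^4\iint\phi(x)(V(x)-V(y))(\dot V(x)-\dot V(y))~d\nu.
\end{align*}
By \eqref{E:wave} and the symmetry of $\nu$,
\[
2\int\phi\rho^6\dot V\ddot V~dx=2\int\phi\rho^3\dot VF~dx-\iint(V(x)-V(y))((\phi\dot V)(x)-(\phi\dot V)(y))~d\nu.
\]
The double integrals cancel except for the variation of $\phi$, and we arrive at
\begin{equation}\label{I:E}
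\begin{aligned}
\dot E\leq-\frac{m}{10}E&+2r^3\int\phi\rho^6V\dot V~dx+2r^4\int\phi\rho^3\dot VF~dx\\
&+r^4\iint(V(x)-V(y))\dot V(y)(\phi(y)-\phi(x))~d\nu.
\end{aligned}
\end{equation}

We apply the Cauchy--Schwarz inequality to the three integral terms of \eqref{I:E}. The first is at most $r^{-1/2}E$. Summing over intervals of length $r$, we have $\int\phi F^2~dx\lesssim r\|F\|_r^2\lesssim\ell^2r^{-5}$, so the second is $\lesssim\ell r^{-1/2}E^{1/2}$. On the support of $\nu$ we have $|x-y|\leq r$, whence
\[
(\phi(y)-\phi(x))^2k_r(x-y)\lesssim r^{-2}\phi(x)\phi(y)\quad\text{and}\quad\rho(x)\lesssim\rho(y).
\]
So the third is at most a constant times
\[
E^{1/2}\Big(r^2\iint_{|x-y|\leq r}(\phi\rho^6\dot V^2)(y)~dx\,dy\Big)^{1/2}\lesssim r^{-1/2}E.
\]
Since $\ell r^{-1/2}=\frac74m^{7/8}\log m$ and $m\geq M_*$ is large, we conclude that
\[
\dot E\leq-\frac{m}{10}E+\frac{m}{100}(E+1)=\frac{m}{100}(1-9E).
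\]

At $t=0$ we have $\rho=1$, $V=0$ and $\dot V=u_0'''$. Thus $E(0)\leq2r(0)^5M^8=2M^{-3/4}\leq1/9$ by \eqref{A:data}, and hence $E\leq1/9$ on $[0,T_1]$ for every $a_0$. At a given time, any interval $I$ of length $r$ is centered at $X(t;a_0)$ for some $a_0$, and then $\phi\geq1/2$ on $I$. Therefore $r^3\int_I\theta^2~dx\leq2E\leq2/9$. This proves \eqref{claim:theta}.

\subsection*{Proof of Theorem~\ref{thm:main}}
The claim is established, so \eqref{I:eta} and \eqref{I:m} hold on $[0,T)$. By \eqref{I:m},
\begin{equation}\label{I:1/m}
1-\delta\leq-\frac{d}{dt}\frac1m\leq1+\delta,
\end{equation}
and $T<\infty$ because $1/m$ is positive. Along a characteristic,
\[
\frac{d}{dt}u_x=-u_x^2-\K\eta_x\leq\delta m^2\leq\dot m,
\]
so that $\|u_x\|_{L^\infty}\leq\|u_0'\|_{L^\infty}+m$. Also $\|\eta_x\|_{L^\infty}\lesssim m^{7/4}$ by \eqref{I:eta}. Theorem~\ref{T:exist} now shows that the increasing function $m$ tends to infinity as $t\to T-$. Integrating \eqref{I:1/m} over $(t,T)$ gives \eqref{E:rate}.

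It remains to bound $u$. Since $\dot\eta=-u_x$ and $m\leq2\dot m/m$,
\[
\|\eta\|_{L^\infty}\leq\|\eta_0\|_{L^\infty}+T\|u_0'\|_{L^\infty}+2\log m.
\]
By \eqref{I:sobolev}, \eqref{I:K} and \eqref{I:eta}, therefore,
\[
|\dot u|\leq\|\K\eta\|_{L^\infty}\lesssim\ell(\|\eta\|_{L^\infty}+r\|\eta_x\|_{L^\infty})\leq C_0\log^2m,
\]
where $C_0$ depends on the data but not on $t$. The right side is integrable over $(0,T)$ by \eqref{E:rate}. Hence $u$ is bounded on $\R\times[0,T)$. \qed

\subsection*{Proof of Corollary~\ref{cor:HT}}
By \eqref{A:steep}, $M^{3/4}>b\epsilon^{-5}$. Hence $b$ and $1/\epsilon$ are less than $M^{3/4}$, and $M>\epsilon^{-20/3}$. Since $1/\alpha<2$, it follows from \eqref{A:gevrey} that
\[
\|u_0'''\|_{L^\infty}<3^5M^{3/2}\quad\text{and}\quad\|\eta_0^{(n)}\|_{L^\infty}<3^6M^{3n/4}\quad\text{for $n=1,2,3$}.
\]
Thus $M\geq M_*$ and \eqref{A:data} hold once $\epsilon$ is below an absolute constant, and Theorem~\ref{thm:main} applies. Moreover $\delta=M^{-1/5}<\epsilon^{4/3}<\epsilon$, so \eqref{E:rate} at $t=0$ implies \eqref{E:T}. \qed

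\appendix

\section{Assorted proofs of lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $I$ be an interval of length $r$. For $x\in I$ we have $|f(x)|\leq r^{-1}\int_I|f|+\int_I|f_x|$, which gives \eqref{I:sobolev}.

Tile $\R$ by translates of $I$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $I$ and its two neighbors. By \eqref{def:K}, $\|\K f_1\|_{L^2}^2\leq3r\|f\|_r^2$. Of the remaining tiles, two lie at the distance $jr$ from $I$ for each $j\geq1$. Hence, for $x\in I$,
\[
|\K f_2(x)|\leq\sum_{j\geq1}\frac{r\|f\|_r}{\sinh(\frac\pi2jr)}
\leq\Big(1+\int_r^\infty\frac{dz}{\sinh(\frac\pi2z)}\Big)\|f\|_r\lesssim\ell\|f\|_r.
\]
This proves \eqref{I:K}.

An integration by parts in \eqref{def:K} shows that
\[
-\K f_x(x)=\PV\int k(z)(f(x)-f(x-z))~dz,\qquad k(z)=\frac{\pi\cosh(\frac\pi2z)}{4\sinh^2(\frac\pi2z)}.
\]
The functions $k(z)-1/(\pi z^2)$ and $z^2k(z)$ are bounded. So $|k-k_r|\lesssim r^{-2}$ for $|z|\leq r$, and $|k-k_r|\lesssim z^{-2}$ for $|z|\geq r$. Since $\|\cdot\|_r$ is invariant under translations, Minkowski's inequality gives
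\[
\|\K f_x+\LL_rf\|_r\leq2\|k-k_r\|_{L^1}\|f\|_r\lesssim r^{-1}\|f\|_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:riccati}]
Suppose that $h:=\|f\|_{L^\infty}>2/r$. The hypothesis is unchanged when $f(x)$ is replaced by $-f(-x)$, so we may assume that $f(x_0)=-h$ for some $x_0$. For $x_0\leq x\leq x_0+r$, the hypothesis gives
\[
f(x)\leq-h+\frac1r-2\int_{x_0}^xf^2.
\]
In particular, $f<-1/r$ on this interval. Using this in the integral, we find that $f(x_0+r)\leq-h-1/r$, which contradicts the definition of $h$.
\end{proof}

\end{document}
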